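\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\VLB}{V_{\mathrm{LB}}}

\begin{document}
\title{The Value of Privacy: A Short Proof of the Fundamental Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An untrusted data collector pays $N$ strategic individuals for noisy reports of their private bits. Wang, Ying and Zhang determined, up to an error exponentially small in $N$, the least expected payment that makes an individual choose privacy level $\epsilon$ in a Nash equilibrium. We give a short, self-contained proof of their result, with the same hypotheses and bounds.

The lower bound comes from one deviation: the individual flips her signal with a small probability and then reports as before. No classification of equilibria or reduction between mechanisms is needed. For the upper bound, we show that a reference answer built from the other reports affects the expected payment through a single number. We also recover the bounds on the total payment needed to reach a given learning accuracy.
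\end{abstract}

\section{Introduction}
A person who does not trust a data collector can add noise to her data before selling it. The collector cannot see how much noise she added, so it is not enough to reimburse her loss of privacy. The payments must make the desired amount of noise her best choice. Wang, Ying and Zhang \cite{WYZ} modeled this situation as a game and asked: \emph{How much must the collector pay, if he can never charge anyone, for a report with privacy level $\epsilon$?} They called the answer $V(\epsilon)$ the value of privacy. Their main result is
\[
\VLB(\epsilon)\le V(\epsilon)\le \VLB(\epsilon)+O(e^{-Nd}),
\]
where $\VLB(\epsilon)$ and $d>0$ are explicit and $N$ is the number of individuals.

Their proof of the lower bound has four stages. A long case analysis classifies the equilibrium strategies. A change of mechanism removes one of the surviving forms. A second change passes to a ``genie-aided'' mechanism that sees the state. A first-order condition then gives the bound. Their upper bound relies on the classification again, and continues by expanding, differentiating and estimating a rational function of binomial probabilities. This paper proves both bounds directly.

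\subsection*{Summary of Main Results}
Theorems~\ref{thm:lower}--\ref{thm:accuracy} below are those of \cite{WYZ}, with the same numbering. Our contribution is their proofs.
\begin{enumerate}
\item We prove the lower bound with a deviation that is available from \emph{every} strategy. Flipping the signal with probability $t$ lowers the privacy level by $(e^{\epsilon}-e^{-\epsilon})t+o(t)$. It loses at most a fraction $(1-\rho)t$ of the expected payment, where $\rho$ is an explicit likelihood ratio. Comparing the saving with the loss gives exactly $\VLB(\epsilon)$.

\item We prove the upper bound with one inequality that covers all deviations at once. Its equality case gives the gap to $\VLB(\epsilon)$ exactly, as a constant times $1/\kappa-1$, where $\kappa$ measures how well the reference answer identifies the state. The majority of the other reports gives the gap $O(e^{-Nd})$. Their unanimous report gives $O(e^{-2Nd})$.

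\item We deduce the payment--accuracy bounds, again without classifying equilibria. We also point out a condition on the cost function that is needed for their statement to make sense.
\end{enumerate}

\section{Related Work}
The model, the theorems and the majority mechanism are due to Wang, Ying and Zhang \cite{WYZ}. Our comparisons refer to the arXiv version of their paper, which contains the simplest earlier proof we know of. We keep two of its ideas: a first-order condition for the lower bound, and concavity in the privacy level for the upper bound. When the equilibrium strategy is a symmetric randomized response \cite{Warner}, our deviation is a reparametrization of theirs. The difference is that noise applied to the \emph{input} of a strategy can be analyzed without knowing the strategy. The extension to social learning by Akbay, Wang and Zhang \cite{AWZ} still uses a classification of strategies and a genie-aided mechanism.

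Combining a first-order condition with likelihood ratios is standard in the theory of moral hazard \cite{Holmstrom,Innes}. Scoring a report against other reports is the peer-prediction method \cite{MRZ}. We write the mechanism of \cite{WYZ} in the form of the Peer Truth Serum \cite{FJR}, which divides the reward for agreeing on an answer by the prior probability of that answer. Rewarding only unanimity comes from Jurca and Faltings \cite[Proposition~3.1]{JF}, who showed that it minimizes payments for truthful binary reports in a model without privacy costs.

The two facts about differential privacy \cite{DMNS} that we use are elementary, and we claim neither as new. Lemma~\ref{lem:flip} computes the effect of randomizing an input bit. Inequality \eqref{eq:tv} is the familiar consequence of the hypothesis-testing view of privacy \cite{KOV}. Both are proved below, and no proof in this paper depends on a cited result.

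\section{System Model}
We use the model of \cite{WYZ}. The collector wants to learn a state $W\in\{0,1\}$, whose prior satisfies $P_W(0),P_W(1)>0$.

\textbf{Individuals and Strategies.} Individual $i\in\{1,\dots,N\}$ holds a signal $S_i\in\{0,1\}$. Given $W$, the signals are independent, and each equals $W$ with probability $\theta\in(1/2,1)$. She sends a report $X_i\in\mathcal X=\{0,1,\bot\}$, where $\bot$ stands for nonparticipation. Her strategy $\sigma_i$ is a pair of distributions on $\mathcal X$: she draws $X_i$ from $\sigma_i(\cdot\mid S_i)$ using independent randomness. The \emph{$\epsilon$-strategy} reports $S_i$ with probability $e^\epsilon/(e^\epsilon+1)$ and $1-S_i$ otherwise. We write $\bm\sigma^{(\epsilon)}$ for the profile in which everyone uses it.

\textbf{Mechanism.} A nonnegative payment mechanism is a map $\bm R\colon\mathcal X^N\to[0,\infty)^N$. Individual $i$ receives $R_i(\bm X)$, where $\bm X=(X_1,\dots,X_N)$. The reports of the others are denoted by $\bm X_{-i}$.

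\textbf{Privacy Cost.} Privacy loss is measured by local differential privacy.
\begin{definition}
With the convention $0/0=1$, the \emph{privacy level} of $\sigma_i$ is
\[
\zeta(\sigma_i)=\max_{A\subseteq\mathcal X,\ s\in\{0,1\}}\ \ln\frac{\sigma_i(A\mid s)}{\sigma_i(A\mid 1-s)}.
\]
\end{definition}
Level $\xi$ costs $g(\xi)$. The function $g\colon[0,\infty)\to[0,\infty)$ is nondecreasing, convex and continuously differentiable, and it vanishes exactly at $0$. Thus $g'(\xi)\ge g(\xi)/\xi>0$ for $\xi>0$, and $g(\infty)=\infty$. In particular, strategies of infinite level can be ignored.

\textbf{Game Formulation and Nash Equilibrium.} The utility of individual $i$ is $\E[R_i(\bm X)]-g(\zeta(\sigma_i))$. A strategy profile is a \emph{Nash equilibrium} if nobody can raise her utility by changing only her own strategy.

\section{The Value of Data Privacy}
Fix $\epsilon>0$. The \emph{value of privacy} $V(\epsilon)$ is the infimum of $\E[R_i(\bm X)]$ over all nonnegative mechanisms and all their Nash equilibria with $\zeta(\sigma_i)=\epsilon$. Throughout, let
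\[
\alpha=\frac{\theta e^\epsilon+1-\theta}{e^\epsilon+1}>\frac12,
\qquad
\rho=\frac{1-\alpha}{\alpha}=\frac{(1-\theta)e^\epsilon+\theta}{\theta e^\epsilon+1-\theta}<1.
\]
Here $\alpha$ is the probability that the $\epsilon$-strategy reports the true state.

\subsection{Lower Bound}
Define
\begin{equation}\label{eq:vlb}
\VLB(\epsilon)=g'(\epsilon)\frac{e^\epsilon+1}{e^\epsilon}\biggl(\frac{\theta}{2\theta-1}(e^\epsilon+1)-1\biggr)
=g'(\epsilon)\,\frac{e^\epsilon+1}{e^\epsilon}\cdot\frac{\theta e^\epsilon+1-\theta}{2\theta-1}.
\end{equation}

\begin{theorem}\label{thm:lower}
In any Nash equilibrium of any nonnegative mechanism, an individual whose strategy has privacy level $\epsilon>0$ receives an expected payment of at least $\VLB(\epsilon)$. Hence $V(\epsilon)\ge\VLB(\epsilon)$.
\end{theorem}

\subsubsection{Flipping the Signal}
For $t\in[0,1]$, let $\sigma_i^t$ be the strategy that flips the signal with probability $t$ and then applies $\sigma_i$:
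\[
\sigma_i^t(\cdot\mid s)=(1-t)\,\sigma_i(\cdot\mid s)+t\,\sigma_i(\cdot\mid 1-s).
\]
We use the next lemma twice: for the individual's own flip, and for the flip of probability $1-\theta$ that turns $W$ into $S_i$.

\begin{lemma}\label{lem:flip}
If $\zeta(\sigma_i)=\epsilon$ and $0\le t<1/2$, then $\sigma_i^t$ has privacy level
\[
z(t)=\ln\frac{(1-t)e^\epsilon+t}{te^\epsilon+1-t}.
\]
\end{lemma}
\begin{proof}
Flipping replaces each ratio $u=\sigma_i(A\mid s)/\sigma_i(A\mid1-s)$ by $\frac{(1-t)u+t}{tu+1-t}$. This is an increasing function of $u$, and the largest $u$ is $e^\epsilon$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
Let $\sigma_i$ be the individual's equilibrium strategy. Keep the other strategies fixed, and let $\Pi(t)$ be her expected payment when she plays $\sigma_i^t$. Then $\Pi(t)=(1-t)\Pi(0)+t\,\Pi(1)$. Her utility $\Pi(t)-g(z(t))$ is maximal at $t=0$, so its right derivative there is at most zero. Since $z(0)=\epsilon$ and $z'(0)=-(e^\epsilon-e^{-\epsilon})$, this says
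\begin{equation}\label{eq:foc}
\Pi(0)-\Pi(1)\ge g'(\epsilon)(e^\epsilon-e^{-\epsilon}).
\end{equation}

Given $W=w$, her report has distribution $Q_w=\sigma_i^{1-\theta}(\cdot\mid w)$ if she never flips, and $Q_{1-w}$ if she always flips. Since $z(1-\theta)=\ln(1/\rho)$, Lemma~\ref{lem:flip} gives
\begin{equation}\label{eq:ratio}
Q_{1-w}(x)\ge\rho\,Q_w(x)\qquad\text{for all }x\in\mathcal X,\ w\in\{0,1\}.
\end{equation}
Given $W$, the other reports are independent of hers, and their distribution is unaffected by her flip. So when she always flips, every value of $\bm X$ keeps at least a fraction $\rho$ of its probability. Payments are nonnegative, hence $\Pi(1)\ge\rho\,\Pi(0)$. Together with \eqref{eq:foc}, this yields
\[
\Pi(0)\ge g'(\epsilon)\,\frac{e^\epsilon-e^{-\epsilon}}{1-\rho}
=g'(\epsilon)\,\frac{e^{2\epsilon}-1}{e^\epsilon}\cdot\frac{\theta e^\epsilon+1-\theta}{(2\theta-1)(e^\epsilon-1)}
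=\VLB(\epsilon).\qedhere
\]
\end{proof}

The proof treats $\bot$ like any other report. It therefore holds when nonparticipants may be paid, and for any finite report alphabet.

\subsection{Upper Bound}
Define
\[
d=d(\epsilon)=\frac12\ln\frac1{4\alpha(1-\alpha)}
=\frac12\ln\frac{(e^\epsilon+1)^2}{4(\theta e^\epsilon+1-\theta)((1-\theta)e^\epsilon+\theta)}>0.
\]

\begin{theorem}\label{thm:upper}
For every $\epsilon>0$ and $N\ge2$, there is a nonnegative mechanism $\bm R^{(N,\epsilon)}$ that has $\bm\sigma^{(\epsilon)}$ as a Nash equilibrium. Each individual's expected payment at this equilibrium, and hence $V(\epsilon)$, is at most $\VLB(\epsilon)+O(e^{-Nd})$ as $N\to\infty$.
\end{theorem}

We use the function $h(\xi)=(e^\xi-1)/(e^\xi+1)=\tanh(\xi/2)$, which is concave on $[0,\infty)$. Substituting $h'(\epsilon)=2e^\epsilon/(e^\epsilon+1)^2$ and $1+(2\theta-1)h(\epsilon)=2\alpha$ shows that \eqref{eq:vlb} can be written as
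\begin{equation}\label{eq:vlb2}
\VLB(\epsilon)=\frac{g'(\epsilon)}{h'(\epsilon)}\biggl(\frac1{2\theta-1}+h(\epsilon)\biggr).
\end{equation}

\subsubsection{A Payment Mechanism}
Fix $i$, and compute probabilities with all other individuals using the $\epsilon$-strategy. Let $E_0$ and $E_1$ be events of positive probability, determined by $\bm X_{-i}$, such that
\[
\kappa=\Pr(W=1\mid E_1)-\Pr(W=1\mid E_0)>0.
\]
We read $E_x$ as ``the reference answer is $x$.'' Set
\begin{equation}\label{eq:mech}
R_i(\bm X)=
\begin{cases}
c/\Pr(E_x)&\text{if $X_i=x\in\{0,1\}$ and $E_x$ occurs,}\\
0&\text{otherwise,}
\end{cases}
\qquad
c=\frac{g'(\epsilon)}{\kappa(2\theta-1)h'(\epsilon)}>0.
\end{equation}

\begin{lemma}\label{lem:best}
Under \eqref{eq:mech}, the $\epsilon$-strategy is a best response of individual $i$, and its expected payment is
\[
\VLB(\epsilon)+\frac{g'(\epsilon)}{(2\theta-1)h'(\epsilon)}\biggl(\frac1\kappa-1\biggr).
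\]
\end{lemma}
\begin{proof}
Take any strategy $\sigma_i$ of finite level $\xi$, and put $p_s=\sigma_i(1\mid s)$. Adding the inequalities $p_1\le e^\xi p_0$ and $1-p_0\le e^\xi(1-p_1)$ and rearranging gives
\begin{equation}\label{eq:tv}
p_1-p_0\le h(\xi).
\end{equation}
We have $\Pr(X_i=1\mid W=1)-\Pr(X_i=1\mid W=0)=(2\theta-1)(p_1-p_0)$, and $X_i$ is independent of $\bm X_{-i}$ given $W$. Therefore
\begin{align*}
\E[R_i(\bm X)]&=c\,\bigl[\Pr(X_i=1\mid E_1)+\Pr(X_i=0\mid E_0)\bigr]\\
&\le c\,\bigl[1+\Pr(X_i=1\mid E_1)-\Pr(X_i=1\mid E_0)\bigr]\\
&=c\,\bigl[1+\kappa(2\theta-1)(p_1-p_0)\bigr]\\
&\le c+\frac{g'(\epsilon)}{h'(\epsilon)}\,h(\xi).
\end{align*}
Her utility is thus at most $c+g'(\epsilon)h(\xi)/h'(\epsilon)-g(\xi)$. This function is concave on $[0,\infty)$ and has derivative zero at $\xi=\epsilon$, so it is maximal there. For the $\epsilon$-strategy, both inequalities in the display are equalities. Hence it is a best response, and it earns $c+g'(\epsilon)h(\epsilon)/h'(\epsilon)$. By \eqref{eq:vlb2}, this is the stated amount.
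\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:upper}}
\begin{proof}
For each $i$, let $E_1$ be the event that more than half of the other $N-1$ individuals report $1$, and let $E_0$ be its complement. Let $\bm R^{(N,\epsilon)}$ be given by \eqref{eq:mech}. By Lemma~\ref{lem:best}, it suffices to show that $\kappa>0$ and $1-\kappa=O(e^{-Nd})$.

Given $W$, the other reports are independent bits, each equal to $W$ with probability $\alpha\in(1/2,1)$. Every bit pattern in $E_1$ is more likely under $W=1$ than under $W=0$. Hence $\Pr(W=1\mid E_1)>P_W(1)>\Pr(W=1\mid E_0)$, and $\kappa>0$.

If the reference answer is wrong, then at least half of the $N-1$ bits are wrong. There are at most $2^{N-1}$ such patterns, and each has conditional probability at most $(\alpha(1-\alpha))^{(N-1)/2}$. So $\Pr(E_{1-w}\mid W=w)\le e^{-(N-1)d}$ for $w=0,1$. It follows that $\Pr(E_x)\to P_W(x)>0$, and
\[
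1-\kappa=\Pr(W=0\mid E_1)+\Pr(W=1\mid E_0)
\le\frac{e^{-(N-1)d}}{\Pr(E_1)}+\frac{e^{-(N-1)d}}{\Pr(E_0)}=O(e^{-Nd}).\qedhere
\]
\end{proof}

This completes the proof of the main result. We add two remarks.

First, whenever the other individuals all participate, $\bm R^{(N,\epsilon)}$ pays individual $i$ exactly what the mechanism of \cite{WYZ} does. Indeed, computing the covariance of $W$ and the indicator of $E_1$ in two ways gives
\[
\kappa\,\Pr(E_0)\Pr(E_1)=P_W(0)P_W(1)\bigl[\Pr(E_1\mid W=1)-\Pr(E_1\mid W=0)\bigr].
\]
So the parameter $A_{x,x}$ of \cite[Section~4.2.2]{WYZ} equals $1/((2\theta-1)\kappa\Pr(E_x))$. No other report vectors arise from a unilateral deviation by $i$, so the proof covers their mechanism as well.

Second, we may instead let $E_x$ be the event that \emph{all} the others report $x$, following \cite{JF}. Bayes' rule then gives $\kappa>0$ and $\Pr(W=1-x\mid E_x)\le\rho^{N-1}P_W(1-x)/P_W(x)$. By Lemma~\ref{lem:best}, and because $\rho<4\alpha^2\rho=e^{-2d}$,
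\[
0\le V(\epsilon)-\VLB(\epsilon)=O(\rho^N)=O(e^{-2Nd}).
\]
This variant makes rare, exponentially large payments, whereas the majority payments stay bounded as $N$ grows.

\subsection{Extension to Heterogeneous Cost Functions}
Each proof above uses the cost function of only one individual. If individual $i$ has her own known cost function $g_i$, use $g_i'$ in her payment \eqref{eq:mech}. Both theorems then hold for her with $g_i'$ in place of $g'$.

\section{Payment vs.\ Accuracy}
\subsection{Payment--Accuracy Problem}
For a strategy $\sigma_i$ of finite level, let $Q_w$ again be the distribution of $X_i$ given $W=w$. The contribution of $X_i$ to learning $W$ is measured by the Chernoff information
\[
D(\sigma_i)=-\min_{0\le\lambda\le1}\ln\sum_x Q_1(x)^\lambda Q_0(x)^{1-\lambda},
\]
where the sum runs over the common support of $Q_0$ and $Q_1$. For $\tau\in(0,1)$, let $F(\tau)$ be the infimum of the total expected payment over all $N$, all nonnegative mechanisms and all their Nash equilibria that satisfy $e^{-\sum_iD(\sigma_i)}\le\tau$.

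\subsection{Bounds on the Payment--Accuracy Problem}
\begin{theorem}\label{thm:accuracy}
Let $\widetilde\epsilon$ maximize $d(\epsilon)/\VLB(\epsilon)$ over $\epsilon>0$, and let $\widetilde N=\lceil\ln(1/\tau)/d(\widetilde\epsilon)\rceil$. Then
\[
(\widetilde N-1)\VLB(\widetilde\epsilon)\le F(\tau)\le\widetilde N\,\VLB(\widetilde\epsilon)+O(\tau\ln(1/\tau)),
\]
where the error term refers to $\tau\to0$.
\end{theorem}

As in \cite{WYZ}, the statement presupposes a maximizer. The ratio $d/\VLB$ is positive and continuous, tends to $0$ as $\epsilon\to\infty$, and has order $\epsilon^2/g'(\epsilon)$ as $\epsilon\to0$. So a maximizer exists if $\epsilon^2/g'(\epsilon)\to0$, for example when $g'(0)>0$ or $g(\epsilon)=\epsilon^2$. Appendix~D of \cite{WYZ} asserts existence for every admissible $g$, but the ratio is unbounded for $g(\epsilon)=\epsilon^4$. This does not affect Theorems~\ref{thm:lower} and~\ref{thm:upper}.

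\begin{lemma}\label{lem:chernoff}
If $\zeta(\sigma_i)=\epsilon>0$, then $D(\sigma_i)\le d(\epsilon)$, with equality for the $\epsilon$-strategy.
\end{lemma}
\begin{proof}
Inequality \eqref{eq:ratio} used only that $\zeta(\sigma_i)=\epsilon$. It places $L=Q_1/Q_0$ in $[\rho,\rho^{-1}]$. The mean of $L$ under $Q_0$ is $1=\alpha\rho+(1-\alpha)\rho^{-1}$. The concave function $u^\lambda$ lies above its chord on this interval, so
\[
\E_{Q_0}[L^\lambda]\ge\alpha\rho^\lambda+(1-\alpha)\rho^{-\lambda}\ge2\sqrt{\alpha(1-\alpha)}=e^{-d(\epsilon)}.
\]
Equality holds for the $\epsilon$-strategy at $\lambda=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
By Theorem~\ref{thm:lower}, the choice of $\widetilde\epsilon$ and Lemma~\ref{lem:chernoff}, the equilibrium payment to individual $i$ is at least $D(\sigma_i)\VLB(\widetilde\epsilon)/d(\widetilde\epsilon)$ in expectation. This also holds at level $0$, where $D(\sigma_i)=0$. Summing over $i$ and using $\sum_iD(\sigma_i)\ge\ln(1/\tau)\ge(\widetilde N-1)d(\widetilde\epsilon)$ gives the lower bound.

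For small $\tau$ we have $\widetilde N\ge2$. The equilibrium $\bm\sigma^{(\widetilde\epsilon)}$ of $\bm R^{(\widetilde N,\widetilde\epsilon)}$ meets the accuracy target, since $e^{-\widetilde Nd(\widetilde\epsilon)}\le\tau$. By Theorem~\ref{thm:upper}, it costs at most $\widetilde N(\VLB(\widetilde\epsilon)+O(\tau))$. Finally, $\widetilde N=O(\ln(1/\tau))$.
\end{proof}

\section{Conclusions}
We reproved the bounds of \cite{WYZ} without determining what equilibrium strategies look like. An individual can always flip her signal slightly, and nonnegative payments deter this only if their mean is at least $\VLB(\epsilon)$. Rewarding agreement with a reference answer attains this amount up to a multiple of $1/\kappa-1$. The classification of equilibria in \cite{WYZ} is a separate result of independent interest, which we neither use nor reprove.

\end{document}
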